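\documentclass[a4paper]{amsart}
\usepackage{mathtools,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcN}{\mathcal{N}}
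\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\oA}{\overline{\mathcal{A}}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\hy}{\hat y}
\newcommand{\Kil}[2]{\langle #1,#2\rangle}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\thw}{\mathrm{th}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}

\begin{document}
\title{Exotic cluster structures without folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eisner and Stella attached a seed to every double reduced word and every aperiodic Belavin--Drinfeld pair.
By folding from $SL_{2n}$, they proved that for $Sp_{2n}$ these seeds define the cluster structure conjectured by Gekhtman, Shapiro and Vainshtein.
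We give a short direct proof, which uses neither folding nor the exotic cluster structures of type $A$.
It applies unchanged to every simply connected simple complex algebraic group, and so establishes the aperiodic version of the conjecture in all types.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mcG$ be a complex algebraic group of rank $r$, simple and simply connected.
A pair $\gamma=(\gamma_\rr,\gamma_\cc)$ of Belavin--Drinfeld (BD) maps \cite{BD82}, with domains $\Gamma_\rr$ and $\Gamma_\cc$, determines a family of Poisson brackets $\{\cdot,\cdot\}_{\gamma,s}$, $s\in\mcS(\gamma)$, on $\mcG$, and a torus $\mcH_\gamma$ acting on $\mcG$.
Gekhtman, Shapiro and Vainshtein conjectured that these brackets come from cluster structures \cite{GSV12,GSV19}.
For aperiodic $\gamma$, the conjecture as refined by Eisner and Stella \cite{ES26} asks for a cluster structure $\mcC_\gamma$ on $\mcG$ such that:
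\begin{enumerate}[(i)]
\item there are $2r-|\Gamma_\rr|-|\Gamma_\cc|$ frozen variables, and every exchange matrix is of full rank;
\item all cluster variables are regular functions, and the upper cluster algebra equals $\bbC[\mcG]$;
\item the torus $\mcH_\gamma$ generates the global toric action;
\item each bracket $\{\cdot,\cdot\}_{\gamma,s}$, $s\in\mcS(\gamma)$, is compatible with $\mcC_\gamma$;
\item a Poisson bracket is compatible with $\mcC_\gamma$ if and only if it equals $q\{\cdot,\cdot\}_{\gamma,s}+\Pi_\Xi$ for some $q\in\bbC$, $s\in\mcS(\gamma)$ and $\Xi\in\bigwedge^2\mathrm{Lie}(\mcH_\gamma)$, where $\Pi_\Xi$ is the bivector field induced by $\Xi$.
\end{enumerate}
For $\gamma=(0,0)$ one takes the standard cluster structure of \cite{BFZ05}, for which (ii) is proved in \cite{Oya25,QY25}.
The group $SL_N$ is treated in \cite{GSV19,GSV23}, the second paper by means of a rational Poisson map $h_\gamma:\mcG\dashrightarrow\mcG$.
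Eisner and Stella defined candidate seeds $\Sigma_\gamma(\bfi)$ for all $\mcG$, assuming $h_\gamma$ birational, and proved the conjecture for $Sp_{2n}$.
They follow their exchange matrices through each kind of move of words, match one seed with the quiver of \cite{GSV23}, and fold.
Regularity, completeness and compatibility are then inherited from the type $A$ theorems of \cite{GSV19,GSV23}.
To our knowledge the other types were open; see also \cite[Section~1]{LV26}.

\subsection*{Main result}
\begin{theorem}\label{thm: main}
For every $\mcG$ and every aperiodic BD pair $\gamma$, the map $h_\gamma$ is birational, the BD word seeds $\Sigma_\gamma(\bfi)$ of all double reduced words belong to one cluster structure $\mcC_\gamma$, and $\mcC_\gamma$ has the properties (i)--(v).
\end{theorem}

The case $\mcG=Sp_{2n}$ is \cite[Theorem~1.2]{ES26}.
Our proof has three main steps.
First, the exponents in the definition of $\Sigma_\gamma(\bfi)$ are the exponents in the defining relations of an irreducible representation.
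This shows at once that the variables are regular and that $h_\gamma$ is birational.
Second, each column of the exchange matrix is a telescoping sum, which yields its weight and its Poisson brackets for all words together.
Third, one explicit family of curves describes the divisor of a thawed variable, that is, of a variable which is exchangeable for $\gamma$ but frozen in the standard structure.
Mutation equivalence and completeness then follow from general properties of log-canonical brackets.

Apart from basic Lie theory and cluster theory, we quote only two facts about the standard seeds (Theorem~\ref{thm: standard}), both of which are also used in \cite{ES26}.
No result of \cite{ES26,GSV19,GSV23} is assumed, but several ingredients originate there or elsewhere.
The Poisson property of $h_\gamma$ is \cite[Theorem~3.1]{GSV23}; we keep its reduction to the one-sided case and shorten the rest.
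For columns that are not thawed, Lemma~\ref{lem: columns} is the quasi-isomorphism \cite{Fra16} found in \cite[Theorem~1.1(b)]{ES26}, and Proposition~\ref{prop: adapted} goes back to \cite[Theorem~8.3]{BZ05}.
Theorem~\ref{thm: words} was proved by a different method in \cite[Theorem~1.1(a)]{ES26}, and the deduction of (v) follows \cite[Theorem~9.1]{ES26}.
Comparing two cluster structures after inverting some variables is the method of \cite{GSV19,Vol23}.
Exchange matrices are characterized by brackets and weights in \cite{GY18}, and primitive columns are linked to factoriality in \cite{CKQ22}.

\subsection*{Organization}
Section~\ref{sec: conventions} collects the definitions.
The three steps occupy Sections~\ref{sec: h}, \ref{sec: matrix} and~\ref{sec: thawed}.
Section~\ref{sec: main} proves mutation equivalence and (i)--(iv), and Section~\ref{sec: brackets} proves (v).

\section{Conventions and the seeds of Eisner and Stella}\label{sec: conventions}
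We write $[m]_+=\max(m,0)$.

\subsection{Cluster algebras}\label{sec: cluster}
A seed $(\bx,\tB)$ has variables indexed by $\mcI=\mcI_\ex\sqcup\mcI_\fr$ and columns $b_\ell=(b_{k\ell})_k\in\bbZ^\mcI$ indexed by $\mcI_\ex$, as in \cite{BFZ05}.
Let $(\one_k)$ be the standard basis of $\bbZ^\mcI$, and put $\bx^c=\prod_kx_k^{c_k}$ and $\hy_\ell=\bx^{b_\ell}$.
The mutation $\mu_k$ acts by
\begin{equation}\label{eq: mutation}
x_k'=x_k^{-1}(1+\hy_k)\prod_mx_m^{[-b_{mk}]_+},\qquad
\hy_k'=\hy_k^{-1},\qquad
\hy_\ell'=\hy_\ell\,\hy_k^{[b_{k\ell}]_+}(1+\hy_k)^{-b_{k\ell}}\quad(\ell\ne k),
\end{equation}
see \cite[Proposition~3.9]{FZ07}.
It negates the row and the column $k$ of $\tB$, and adds $0$ or $\pm b_{mk}b_{k\ell}$ to any other entry $b_{m\ell}$.
So a \newword{primitive} column, one whose entries have greatest common divisor $1$, stays primitive.
The connected components of the \newword{graph} of the seed, with vertices $\mcI_\ex$ and an edge for each $b_{k\ell}\neq0$, are also preserved.

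The \newword{upper cluster algebra} $\oA$ consists of the elements which are Laurent polynomials in every cluster, with no frozen variable in the denominator.
It contains all cluster variables.
If $\tB$ has full rank, it suffices to test the Laurent property in $\bx$ and the $\mu_k(\bx)$ \cite[Corollary~1.9]{BFZ05}.
The condition on denominators need only be tested in $\bx$, because no frozen variable divides an exchange binomial; see \cite[Section~2.1]{QY25}.

A Poisson bracket is \newword{log-canonical} in $\bx$ if all $\{\log x_k,\log x_m\}$ are constant, and \newword{compatible} with a cluster structure if it is log-canonical in every cluster.
Given a bracket and an action of a torus $\mathsf T$, call a seed \newword{adapted} if the following two conditions hold.
\begin{enumerate}
\item[(A1)] The bracket is log-canonical in $\bx$, and there are constants $\kappa_\ell\ne0$ with
\begin{equation}\label{eq: compatibility}
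\{\log\hy_\ell,\log x_k\}=\kappa_\ell\delta_{k\ell}\qquad(k\in\mcI,\ \ell\in\mcI_\ex).
\end{equation}
\item[(A2)] The $x_k$ are $\mathsf T$-homogeneous, and the map $\bbC^\mcI\to\mathrm{Lie}(\mathsf T)^*$ sending $\one_k$ to the weight of $x_k$ is onto, with kernel spanned by the $b_\ell$.
\end{enumerate}
Condition (A1) forces full rank, and (A2) says that $\mathsf T$ generates the global toric action.
A mutation of an adapted seed is adapted, with the same $\kappa_\ell$; see \cite[Proposition~3.4]{BZ05} and \cite[Theorem~4.5, Lemma~5.3]{GSV10}.
The two conditions imply that
\begin{equation}\label{eq: recover}
c=\sum_{\ell\in\mcI_\ex}\kappa_\ell^{-1}\{\log\bx^c,\log x_\ell\}\,b_\ell\qquad\text{whenever $\bx^c$ is $\mathsf T$-invariant.}
\end{equation}

\subsection{Lie theory}\label{sec: Lie}
Fix Chevalley generators $E_i,F_i$ of $\mfg=\mfn_-\oplus\mfh\oplus\mfn_+$, with the usual subgroups $\mcH$, $\mcN_\pm$, $\mcB_\pm$ and Borel subalgebras $\mfb_\pm$.
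The simple roots and fundamental weights are related by $\alpha_j=\sum_ia_{ij}\varpi_i$.
The transpose $U\mapsto U^T$ is the anti-automorphism exchanging $E_i$ with $F_i$ and fixing $\mcH$.
For $w$ in the Weyl group, $\overline w$ is the representative of \cite[Section~1.4]{FZ99}, and $w_0\alpha_i=-\alpha_{i^*}$.
Fix a non-degenerate invariant form $\Kil\cdot\cdot$, put $\nu_j=\frac12\Kil{\alpha_j}{\alpha_j}$, and choose root vectors with $\Kil{E_\beta}{F_\beta}=1$ for the positive roots $\beta$.

Each fundamental module has a highest vector $\bv_{\varpi_i}$ and a symmetric form with $(Uv,v')=(v,U^Tv')$ and $(\bv_{\varpi_i},\bv_{\varpi_i})=1$.
For $\lambda=w\varpi_i$ let $\bv_\lambda=\overline w\,\bv_{\varpi_i}$.
This extremal vector is killed by $E_\beta$ if $w^{-1}\beta>0$ and by $F_\beta$ if $w^{-1}\beta<0$.
Moreover
\begin{equation}\label{eq: string}
F_g^e\,\bv_\lambda=e!\,\bv_{\lambda-e\alpha_g},\qquad F_g^{e+1}\bv_\lambda=0,\qquad\text{where }e=[\lambda(\alpha_g^\vee)]_+.
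\end{equation}
The \newword{generalized minors} are the functions $\Delta_{\lambda,\mu}(U)=(\bv_\lambda,U\bv_\mu)$, of bidegree $(\lambda,\mu)$ under $\mcH\times\mcH$.

The ring $\bbC[\mcG]$ is factorial \cite{Pop74}, and its units are constant.
The minors are pairwise non-associate primes.
Indeed, they have distinct bidegrees and are translates of the $\Delta_{\varpi_i,\varpi_i}$.
A non-constant factor of $\Delta_{\varpi_i,\varpi_i}$ is an eigenvector of $\mcB_-\times\mcB_+$, so it has a non-zero dominant weight, and $\varpi_i$ is not a sum of two such weights.

\subsection{Belavin--Drinfeld data and Poisson brackets}
A \newword{BD map} $\gamma_\bullet$ is an isometric injection, without periodic points, of a set $\Gamma_\bullet$ of simple roots into the set of simple roots.
We identify simple roots with their indices.
The same symbol denotes the nilpotent endomorphism of $\mfn_+$ which sends $E_a$ to $E_{\gamma_\bullet(a)}$ for $a\in\Gamma_\bullet$ and kills the other $E_i$, and the resulting endomorphism of $\mcN_+$.
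Let $\mcS(\gamma_\bullet)$ be the set of $s_\bullet\in\bigwedge^2\mfh$, viewed as forms on $\mfh^*$, such that
\begin{equation}\label{eq: s}
s_\bullet(\alpha_a-\alpha_{\gamma_\bullet(a)},\lambda)=\tfrac12\Kil{\alpha_a+\alpha_{\gamma_\bullet(a)}}\lambda\qquad(a\in\Gamma_\bullet,\ \lambda\in\mfh^*).
\end{equation}
Let $\mathsf t_0$ be the Cartan part of the Casimir element.
By \cite{BD82}, $\mcS(\gamma_\bullet)$ is not empty, and
\[
r_{\gamma_\bullet,s_\bullet}=\tfrac12\mathsf t_0+s_\bullet+\sum_{\beta>0}F_\beta\otimes E_\beta+\sum_{\beta>0,\ m\ge1}\big(F_\beta\otimes\gamma_\bullet^mE_\beta-\gamma_\bullet^mE_\beta\otimes F_\beta\big)
\]
solves the classical Yang--Baxter equation.
For a pair $\gamma=(\gamma_\rr,\gamma_\cc)$ and $s\in\mcS(\gamma)=\mcS(\gamma_\rr)\times\mcS(\gamma_\cc)$, put
\[
\{f,f'\}_{\gamma,s}=r_\cc(f,f')^\cc-r_\rr(f,f')^\rr,\qquad r_\rr=r_{\gamma_\rr,s_\rr},\quad r_\cc=\big((T\otimes T)r_{\gamma_\cc,s_\cc}\big)^{21}.
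\]
Here a tensor factor $\xi$ differentiates along $\exp(\tau\xi)U$ for the superscript $\rr$, and along $U\exp(\tau\xi)$ for $\cc$.
Transposition carries this bracket to the one with the row and column data exchanged.
We write $\{\cdot,\cdot\}_{0,s}$ for the bracket with the same $s$ and both BD maps empty.

Let $\mcH_{\gamma_\bullet}\subseteq\mcH$ be the largest subtorus on which $\alpha_a=\alpha_{\gamma_\bullet(a)}$ for all $a\in\Gamma_\bullet$.
The torus $\mcH_\gamma=\mcH_{\gamma_\rr}\times\mcH_{\gamma_\cc}$ has dimension $2r-|\Gamma_\rr|-|\Gamma_\cc|$, and acts on $\mcG$ by left and right multiplication, with finite kernel.

The \newword{roots of $\gamma$} are the elements of $\Gamma_\rr\sqcup\Gamma_\cc$, called row and column roots, and $\gamma a$ stands for $\gamma_\rr(a)$ or $\gamma_\cc(a)$ accordingly.
A root $b$ is the \newword{predecessor} of $a$ if they are of different kinds and $\gamma b=a^*$.
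The pair is \newword{aperiodic} if every chain of predecessors terminates.
We assume this throughout.

To define $h_\gamma$, let $K=\Gamma_\bullet$, and let $\mcN^K_\pm$ and $w_0^K$ refer to the Levi subgroup of $K$.
A generic $U$ determines $V\in\mcN_-^K$ and $\overline V\in\mcN_+^K$ by $U\in V\mcB_+w_0^Kw_0\mcB_+$ and $V\overline{w_0^K}\in\overline V\mcB_-$.
Put $H(\gamma_\bullet,U)=\cdots\gamma_\bullet^2(\overline V)\gamma_\bullet(\overline V)$ and
\[
h_\gamma(U)=H_\rr\,U\,H_\cc^T,\qquad H_\rr=H(\gamma_\rr,U),\quad H_\cc=H(\gamma_\cc,U^T).
\]
This is the map of \cite[Section~2.4]{ES26}, where the right factor is written out using the transposed factorizations.

\subsection{The BD word seeds}\label{sec: seeds}
A \newword{word} $\bfi=(\varepsilon_1i_1,\dots,\varepsilon_Li_L)$ has letters with signs $\varepsilon_q=\pm1$ and \newword{levels} $i_q\in\{1,\dots,r\}$.
Its \newword{slots} are $0,\dots,L$, and the letter $q$ stands between the slots $q-1$ and $q$.
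The letters of level $i$ divide the slots into intervals called \newword{chambers}, and $c_i(z)$ is the one containing $z$.
The chambers $c_i(0)$ and $c_i(L)$ are \newword{initial} and \newword{final}; the others are \newword{inner}.

The matrix $\tB(\bfi)$ of \cite{BFZ05}, in the notation of \cite[Section~3.1]{ES26}, has a row for each chamber and a column for each inner chamber.
If the letter $q$ separates $k$ from $\ell$ on one level, then $b_{k\ell}=\varepsilon_q$ when $k$ is on the left and $b_{k\ell}=-\varepsilon_q$ when $k$ is on the right.
If $i\ne j$ and $q<q'$ are consecutive among the letters of levels $i$ and $j$, then
\begin{equation}\label{eq: entries}
b_{c_i(q),c_j(q)}=\tfrac12a_{ij}\big(\varphi(q)-\varphi(q')\big),
\end{equation}
where $\varphi(q)=\varepsilon_q$ on level $j$ and $\varphi(q)=-\varepsilon_q$ on level $i$.
All other entries vanish.

Now let $\bfi$ be a \newword{double reduced word}: the letters of each sign spell a reduced word for $w_0$.
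Let $w^\rr_z$ be the product of the reflections of the negative letters $q\le z$, from left to right, and $w^\cc_z$ that of the positive letters $q>z$, from right to left.
A chamber $k=c_i(z)$ has the weights $\lambda_k^\rr=w_z^\rr\varpi_i$ and $\lambda_k^\cc=w_z^\cc\varpi_i$, and the minor $\Delta_k=\Delta_{\lambda^\rr_k,\lambda^\cc_k}$.
The initial and final minors are the same for all words.

\begin{theorem}\label{thm: standard}
Let $\Sigma(\bfi)=((\Delta_k),\tB(\bfi))$.
\begin{enumerate}[(a)]
\item \cite[Theorem~2.10]{BFZ05} This is a seed in $\bbC(\mcG)$. After the frozen variables are inverted, its upper cluster algebra and $\bbC[\mcG]$ coincide.
\item \cite[Section~1.1, Propositions~3.7 and~3.25]{SW21} The seeds $\Sigma(\bfi)$ of any two double reduced words are mutation equivalent, up to relabeling; see also \cite[Theorem~A]{QY25}.
\end{enumerate}
\end{theorem}

Let $\beta$ be a positive root.
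As $z$ increases, $(w_z^\rr)^{-1}\beta$ changes sign exactly once, from positive to negative, at the negative letter $q$ with $w^\rr_{q-1}\alpha_{i_q}=\beta$.
Likewise $(w_z^\cc)^{-1}\beta$ changes once, from negative to positive, at the positive letter $q$ with $w^\cc_q\alpha_{i_q}=\beta$.
For $\beta=\alpha_{\gamma a}$, let $p_a$ be the first of these two letters if $a$ is a row root, and the second if $a$ is a column root.

\begin{definition}[{\cite[Definition~3.5]{ES26}}]\label{def: seed}
For a row root $a$ put $t_a=c_{a^*}(L)$ and $e_a(k)=[\lambda^\rr_k(\alpha^\vee_{\gamma a})]_+$.
For a column root put $t_a=c_{a^*}(0)$ and $e_a(k)=[\lambda^\cc_k(\alpha^\vee_{\gamma a})]_+$.
The $t_a$ are the \newword{thawed} chambers.
Let $\mcI$ be the set of all chambers of $\bfi$, and $\mcI_\ex$ the set of inner and thawed ones.
Define functions $\Phi_k$ by
\begin{equation}\label{eq: Phi}
\Phi_k=\Delta_k\prod_a\Phi_{t_a}^{e_a(k)}.
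\end{equation}
Extend $\bfi$ to a word $\bfi^\gamma$ by adding the letters $a^*$ of the column roots on the left and the letters $-a^*$ of the row roots on the right, each group in decreasing order of $p_a$.
The \newword{dipole} of $a$ is $d_a=\varepsilon_{p_a}(\one_{c_i(p_a)}-\one_{c_i(p_a-1)})$, where $i=i_{p_a}$; let $d_a(\ell)$ be its entry at $\ell$.
The column $\ell\in\mcI_\ex$ of $\tB_\gamma(\bfi)$ is the column $\ell$ of $\tB(\bfi^\gamma)$, restricted to $\mcI$, plus
\[
\sum_a\big(\delta_{\ell,t_a}d_a-d_a(\ell)\one_{t_a}\big).
\]
Put $\Sigma^\Phi_\gamma(\bfi)=((\Phi_k),\tB_\gamma(\bfi))$.
Once $h_\gamma$ is known to be birational, replacing $\Phi_k$ by $\Phi_k\circ h_\gamma^{-1}$ gives the \newword{BD word seed} $\Sigma_\gamma(\bfi)$.
\end{definition}

The weights of $t_a$ are $(-\varpi_a,\varpi_{a^*})$ for a row root and $(\varpi_{a^*},-\varpi_a)$ for a column root.
Hence
\begin{equation}\label{eq: tails}
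\Phi_{t_a}=\Delta_{t_a}\Phi_{t_b}\ \text{ if $a$ has the predecessor $b$},\qquad\Phi_{t_a}=\Delta_{t_a}\ \text{ if it has none.}
\end{equation}
By aperiodicity the $\Phi_{t_a}$ are well defined, and they do not depend on $\bfi$.
The $\Phi_k$ and the $\Delta_k$ are two bases of one group of Laurent monomials, and the same is true of the $\Phi_{t_a}$ and the $\Delta_{t_a}$.
For a row root $a$, the sign change at $p_a$ gives
\begin{equation}\label{eq: sign}
e_a(c_i(z))=(w_z^\rr\varpi_i)(\alpha_{\gamma a}^\vee)\ \text{ if }z<p_a,\qquad e_a(c_i(z))=0\ \text{ if }z\ge p_a.
\end{equation}

\section{The map \texorpdfstring{$h_\gamma$}{h}}\label{sec: h}
We begin by rewriting $H(\gamma_\bullet,U)$ in terms of the Bruhat decomposition.

\begin{lemma}\label{lem: N}
For $n\in\mcN_+$, the equation $n=\gamma_\bullet(N)^{-1}N$ has the unique solution $N=\cdots\gamma_\bullet^2(n)\gamma_\bullet(n)n$ in $\mcN_+$.
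The rational map $H(\gamma_\bullet,\cdot)$ takes the value $\gamma_\bullet(N)$ on $n\overline{w_0}\mcB_+$.
\end{lemma}
\begin{proof}
The first claim follows by iterating $N=\gamma_\bullet(N)n$.
Let $\mathcal U$ be the unipotent radical of the standard parabolic subgroup of $K$.
It is normalized by $w_0^K$ and killed by $\gamma_\bullet$, and $\mcB_+w_0^Kw_0\mcB_+=\mathcal Uw_0^Kw_0\mcB_+$.
For generic $U\in n\overline{w_0}\mcB_+$ we have $V\in\overline Vw_0^K\mcB_+$, hence $U\in\overline V\mathcal Uw_0\mcB_+$.
So $n\in\overline V\mathcal U$ and $\gamma_\bullet(\overline V)=\gamma_\bullet(n)$.
\end{proof}

\subsection{Regularity and birationality}
For $n\in\mcN_+$ put $\pi_i(n)=n\bv_{-\varpi_i}$.

\begin{lemma}\label{lem: polynomial}
\begin{enumerate}[(a)]
\item The coordinates of the $\pi_i$ generate $\bbC[\mcN_+]$.
\item The vector $\pi_g(\gamma_\bullet(n))$ is a linear function of $\pi_a(n)$ if $g=\gamma_\bullet(a)$, and is constant if $g\notin\gamma_\bullet(\Gamma_\bullet)$.
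\item The vector $(n^T)^{-1}\bv_\lambda$ is a polynomial in the $\pi_i(n)$, homogeneous of degree $[\lambda(\alpha_i^\vee)]_+$ in $\pi_i(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ be a vector in a finite-dimensional $\mcN_+$-module with $E_i^{m_i+1}v=0$ for all $i$.
These relations present, over $\mfn_+$, the irreducible module with lowest weight $-\sum m_i\varpi_i$ \cite[Section~21.4]{Hum72}.
That module is generated by $\bigotimes_i\bv_{-\varpi_i}^{\otimes m_i}$, so $nv$ is a linear function of $\bigotimes_i\pi_i(n)^{\otimes m_i}$.
For (a), apply this to the vectors of a faithful module.
For (b), apply it to $\bv_{-\varpi_g}$ with $n$ acting as $\gamma_\bullet(n)$.
For (c), apply it to $\bv_\lambda$ with $n$ acting as $(n^T)^{-1}$, and use \eqref{eq: string}.
\end{proof}

For $U\in n\overline{w_0}\mcB_+$ we have
\begin{equation}\label{eq: flag}
U\bv_{\varpi_{a^*}}=\Delta_{-\varpi_a,\varpi_{a^*}}(U)\,\pi_a(n).
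\end{equation}
By Lemmas~\ref{lem: N} and~\ref{lem: polynomial}(a),(b), $H_\rr$ and $H_\cc$ are therefore polynomial functions of the vectors
\begin{equation}\label{eq: vectors}
U\bv_{\varpi_{a^*}}/\Delta_{t_a}(U)\quad(a\in\Gamma_\rr),\qquad\text{respectively}\qquad U^T\bv_{\varpi_{b^*}}/\Delta_{t_b}(U)\quad(b\in\Gamma_\cc).
\end{equation}
Let $R\subseteq\bbC(\mcG)$ be the algebra of those functions of $U$ which are regular functions of $X=h_\gamma(U)$.
A subscript $\thw$ denotes localization at the $\Phi_{t_a}$.

\begin{proposition}\label{prop: regular}
All $\Phi_k$ lie in $R$, and the coordinates of $H_\cc$ lie in $R[\Phi_{t_b}^{-1}\mid b\in\Gamma_\cc]$.
Moreover $R_\thw=\bbC[\mcG]_\thw$, and $h_\gamma$ is birational.
\end{proposition}
\begin{proof}
We claim that the vectors $\Phi_{t_a}\pi_{\gamma a}(H_\rr)$, $a\in\Gamma_\rr$, and $\Phi_{t_b}\pi_{\gamma b}(H_\cc)$, $b\in\Gamma_\cc$, have coordinates in $R$.
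We use induction along predecessors and treat a row root $a$; for a column root, transpose $U$ and $X$.
Write $H_\rr=\gamma_\rr(N)$ as in Lemma~\ref{lem: N}, so that $H_\rr n=N$.
By Lemma~\ref{lem: polynomial}(b) and \eqref{eq: flag}, our vector is a linear function of
\[
\Phi_{t_a}\pi_a(N)=\frac{\Phi_{t_a}}{\Delta_{t_a}}\,H_\rr U\bv_{\varpi_{a^*}}=X\cdot\frac{\Phi_{t_a}}{\Delta_{t_a}}\,(H_\cc^T)^{-1}\bv_{\varpi_{a^*}}.
\]
By Lemma~\ref{lem: polynomial}(c), $(H_\cc^T)^{-1}\bv_{\varpi_{a^*}}$ is linear in $\pi_{a^*}(H_\cc)$.
If $a$ has no predecessor, this vector is constant and the fraction is $1$.
Otherwise $a^*=\gamma b$, the fraction is $\Phi_{t_b}$ by \eqref{eq: tails}, and the induction hypothesis applies.
This proves the claim.

Now
\[
\Delta_k(U)=\big((H_\rr^T)^{-1}\bv_{\lambda^\rr_k},\,X(H_\cc^T)^{-1}\bv_{\lambda_k^\cc}\big).
\]
By Lemma~\ref{lem: polynomial}(b),(c), this is a polynomial over $R$ in the vectors $\pi_{\gamma a}(H_\rr)$ and $\pi_{\gamma b}(H_\cc)$, homogeneous of degrees $e_a(k)$ and $e_b(k)$.
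So the claim and \eqref{eq: Phi} give $\Phi_k\in R$.

The claim and Lemma~\ref{lem: polynomial}(a),(b) give the statement on $H_\cc$ and its analogue for $H_\rr$.
Thus $R_\thw$ contains the coordinates of $U$.
Conversely, $R\subseteq\bbC[\mcG]_\thw$ by \eqref{eq: vectors}.
In particular $R$ has fraction field $\bbC(\mcG)$, so $h_\gamma$ is dominant and birational.
\end{proof}

\subsection{The Poisson property}
\begin{proposition}\label{prop: Poisson}
The map $h_\gamma$ is $\mcH_\gamma$-equivariant, and it is Poisson from $\{\cdot,\cdot\}_{0,s}$ to $\{\cdot,\cdot\}_{\gamma,s}$ for all $s\in\mcS(\gamma)$.
\end{proposition}
\begin{proof}
Equivariance follows from Lemma~\ref{lem: N}, as $\gamma_\bullet$ commutes with conjugation by $\mcH_{\gamma_\bullet}$.

\emph{Hamiltonian vectors.}
For an $R$-matrix $r_\bullet$ let $\rho\xi=(\Kil\xi\cdot\otimes1)r_\bullet$ and $\mfl(r_\bullet)=\{(\rho\xi,\rho\xi-\xi)\mid\xi\in\mfg\}$.
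The Yang--Baxter equation says that $\mfl(r_\bullet)$ is a subalgebra of $\mfg\oplus\mfg$ \cite{STS83}.
With $\gamma_\bullet^*$ the adjoint of $\gamma_\bullet$, the formula for $r_{\gamma_\bullet,s_\bullet}$ gives
\[
\mfl(r_{\gamma_\bullet,s_\bullet})=\{(\xi,\gamma_\bullet\xi)\mid\xi\in\mfn_+\}\oplus\mfl_0\oplus\{(\gamma_\bullet^*\phi,\phi)\mid\phi\in\mfn_-\},
\]
where $\mfl_0\subseteq\mfh\oplus\mfh$ depends only on $s_\bullet$.
By the definition of the bracket, a tangent vector $\dot Z$ at $Z$ is the Hamiltonian vector of the covector $\Kil\eta{Z^{-1}dZ}$ if and only if
\begin{equation}\label{eq: Hamiltonian}
\dot Z=ZC_+-A_+Z=ZC_--A_-Z,\quad\eta=C_+-C_-\qquad\text{for some }A\in\mfl(r_\rr),\ C\in\mfl(r_\cc).
\end{equation}
Note that these equations imply $\Ad_Z\eta=A_+-A_-$.

\emph{One side.}
Suppose that $\gamma_\cc$ is empty, so that $\mfn_+\oplus\mfn_-\subseteq\mfl(r_\cc)\subseteq\mfb_+\oplus\mfb_-$.
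By Lemma~\ref{lem: N}, $h_\gamma^{-1}$ sends $Z=NM$, with $N\in\mcN_+$ and $M\in\overline{w_0}\mcB_+$, to $U=\gamma_\rr(N)^{-1}Z=nM$.
Take $\dot Z$ as in \eqref{eq: Hamiltonian}, and put $\xi=N^{-1}\dot N$ and $A'=\Ad^{-1}_{(N,\gamma_\rr(N))}A+(\xi,\gamma_\rr\xi)$.
Then $A'\in\mfl(r_\rr)$, because $(N,\gamma_\rr(N))\in\exp\mfl(r_\rr)$, and
\[
\dot M=MC_+-A'_+M,\qquad\dot U=UC_--A'_-U.
\]
The first equation forces $A'_+\in\Ad_M\mfb_+=\mfb_-$.
So $A'=(\zeta_++\gamma_\rr^*\phi,\,\zeta_-+\phi)$ with $\zeta\in\mfl_0$ and $\phi\in\mfn_-$.
Put $\psi=\Ad_M^{-1}\gamma_\rr^*\phi\in\mfn_+$.
Differentiating $U=nM$, we obtain
\[
\dot U=U(C_+-\psi)-(\Ad_n\zeta_+-\dot nn^{-1})U=UC_--(\zeta_-+\phi)U.
\]
By \eqref{eq: Hamiltonian}, $\dot U$ is the Hamiltonian vector of $\Kil{\eta-\psi}{U^{-1}dU}$ for $\{\cdot,\cdot\}_{0,s}$, and $\Ad_U(\eta-\psi)\in-\phi+\mfb_+$.

It remains to see that this is the covector we started with.
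The form $\theta=N^{-1}dN$ has values in $\mfn_+$.
We have $U^{-1}dU=Z^{-1}dZ-\Ad_U^{-1}\gamma_\rr\theta$, and $Z^{-1}dZ\equiv\Ad_M^{-1}\theta$ modulo $\mfb_+$.
Hence
\[
\Kil{\eta-\psi}{U^{-1}dU}=\Kil\eta{Z^{-1}dZ}-\Kil{\gamma_\rr^*\phi}\theta+\Kil\phi{\gamma_\rr\theta}=\Kil\eta{Z^{-1}dZ}.
\]
The case of empty $\gamma_\rr$ follows by transposition.

\emph{Both sides.}
Give two copies of $\mcG$ the brackets with data $((\gamma_\rr,0),(s_\rr,0))$ and $((0,\gamma_\cc),(0,s_\cc))$.
Multiplication is a Poisson map from their product to $\{\cdot,\cdot\}_{\gamma,s}$, since the two middle terms cancel.
This also holds with empty BD maps, and then $\mcB_-\times\mcB_+$ is a Poisson subvariety by \eqref{eq: Hamiltonian}.
For generic $(P,Q)\in\mcB_-\times\mcB_+$, Lemma~\ref{lem: N} gives $h_\gamma(PQ)=h_{(\gamma_\rr,0)}(P)\,h_{(0,\gamma_\cc)}(Q)$.
As $\mcB_-\mcB_+$ is dense, $h_\gamma$ is Poisson.
\end{proof}

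Pulling back by $h_\gamma$, we may therefore prove the rest of Theorem~\ref{thm: main} for the seeds $\Sigma^\Phi_\gamma(\bfi)$, the bracket $\{\cdot,\cdot\}=\{\cdot,\cdot\}_{0,s}$ and the ring $R\cong\bbC[\mcG]$.
Here $s\in\mcS(\gamma)$ is arbitrary, and $R$ is stable under the bracket and under $\mcH_\gamma$.

\section{The exchange matrix}\label{sec: matrix}
\subsection{Columns as telescoping sums}
Let $\ell$ be a chamber of level $j$, with slots $p,\dots,p'-1$.
For a function $f$ on the slots put
\[
S_\ell(f)=\tfrac12\Big(\varepsilon_pf(p-1)-\varepsilon_{p'}f(p')-\sum_{p<q<p'}\varepsilon_q\big(f(q)-f(q-1)\big)\Big).
\]
To cover initial and final chambers, we set $\varepsilon_0=1$, $\varepsilon_{L+1}=-1$, $f(-1)=f(0)$ and $f(L+1)=f(L)$.
Define
\[
b_\ell^\circ=S_\ell(A_j),\qquad\text{where }A_j(z)=\sum_ia_{ij}\one_{c_i(z)}.
\]

\begin{lemma}\label{lem: telescope}
\begin{enumerate}[(a)]
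\item For an inner chamber $\ell$ of any word $\bfi$, the vector $b^\circ_\ell$ is the column $\ell$ of $\tB(\bfi)$.
\item Let $f=f_++f_-$, where $f_\pm$ changes its value only at letters of sign $\pm$. Then
\[
S_\ell(f)=\Theta(p)-\Theta(p'),\qquad\text{where }\Theta(q)=\tfrac12\varepsilon_q\big(f_{\varepsilon_q}(q-1)+f_{\varepsilon_q}(q)\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The part of $b_\ell^\circ$ on level $j$ is $\varepsilon_p\one_{c_j(p-1)}-\varepsilon_{p'}\one_{c_j(p')}$.
For $i\neq j$ and $p\le q<q'\le p'$ as in \eqref{eq: entries}, the letters $q$ and $q'$ contribute $\frac12a_{ij}\varphi(q)$ and $-\frac12a_{ij}\varphi(q')$ to the coefficient of $\one_{c_i(q)}$.
There are no other terms.

(b) By linearity let $f=f_\sigma$ for one sign $\sigma$.
The sum telescopes, leaving
\[
2S_\ell(f)=\big(\varepsilon_pf(p-1)+\sigma f(p)\big)-\big(\varepsilon_{p'}f(p')+\sigma f(p'-1)\big).
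\]
The bracket at $q\in\{p,p'\}$ is $\sigma(f(q-1)+f(q))$ if $\varepsilon_q=\sigma$, and zero otherwise.
\end{proof}

Reversing a word and changing all signs preserves $S_\ell$, hence $\tB(\bfi)$, and exchanges $w^\rr$ with $w^\cc$.
Combined with transposition and the exchange of $\gamma_\rr$ and $\gamma_\cc$, it exchanges rows and columns throughout Definition~\ref{def: seed}.
So a statement about one root of $\gamma$ need only be proved for a row root.

\begin{lemma}\label{lem: columns}
In $\Sigma^\Phi_\gamma(\bfi)$ we have $\hy_\ell=\Delta^{b^\circ_\ell}$ for inner $\ell$, and $\hy_{t_a}=\Delta^{b^\circ_{t_a}+d_a}$.
The first has bidegree $(0,0)$.
The second has bidegree $(\alpha_{\gamma a}-\alpha_a,0)$ for a row root and $(0,\alpha_{\gamma a}-\alpha_a)$ for a column root.
\end{lemma}
\begin{proof}
Extend $e_a$, $\lambda^\rr$ and $\lambda^\cc$ linearly to $\bbC^\mcI$.
By \eqref{eq: Phi}, $\Delta^c=\Phi^{c'}$ with $c'=c-\sum_ae_a(c)\one_{t_a}$.

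We claim that $e_a(b_\ell^\circ)=d_a(\ell)$ for every root $a$ and every chamber $\ell$.
For a row root, apply Lemma~\ref{lem: telescope}(b) to $f_-=e_a\circ A_j$ and $f_+=0$.
By \eqref{eq: sign}, $f_-(z)$ equals $(w_z^\rr\alpha_j)(\alpha_{\gamma a}^\vee)$ for $z<p_a$ and $0$ afterwards.
At a negative letter of level $j$ it is multiplied by $-1$, except at $p_a$, where it drops from $2$ to $0$.
So $\Theta(q)=-\delta_{q,p_a}$ for $q\in\{p,p'\}$, which proves the claim.
For inner $\ell$, the column of $\tB(\bfi^\gamma)$ is $b^\circ_\ell$, and the claim gives $\hy_\ell=\Delta^{b^\circ_\ell}$.

Let $\ell=t_a$ for a row root $a$, so that $j=a^*$.
Let $q$ be the position of the added letter $-j$ in $\bfi^\gamma$.
The letters between $L$ and $q$ are the $-b^*$ for the row roots $b$ with $p_b>p_a$.
By Lemma~\ref{lem: telescope}(a), the column $\ell$ of $\tB(\bfi^\gamma)$ is $b_\ell^\circ+\frac12(A_j(q-1)+A_j(q))-A_j(L)$, where $b^\circ_\ell$ is computed in $\bfi$.
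Its restriction to $\mcI$ is
\[
b_\ell^\circ-\one_{t_a}-\sum_{b\in\Gamma_\rr,\ p_b>p_a}a_{b^*a^*}\one_{t_b}=b_\ell^\circ-\sum_be_b(d_a)\one_{t_b}.
\]
The equality follows from \eqref{eq: sign}, because $d_a$ has the weights $(\alpha_{\gamma a},0)$ and both $\gamma_\rr$ and $*$ are isometries.
Adding the dipole terms and using the claim, we get $c'$ for $c=b_\ell^\circ+d_a$, as required.

Finally, apply Lemma~\ref{lem: telescope}(b) to $f_-(z)=w_z^\rr\alpha_j$.
Here $\Theta$ vanishes at $0$ and at the letters of level $j$, while $\Theta(L+1)=\alpha_{j^*}$.
So $\lambda^\rr(b_\ell^\circ)$ is $-\alpha_{j^*}$ for final $\ell$, and $0$ otherwise.
Symmetrically, $\lambda^\cc(b_\ell^\circ)$ is $-\alpha_{j^*}$ for initial $\ell$, and $0$ otherwise.
\end{proof}

\subsection{Compatibility}
\begin{proposition}\label{prop: adapted}
The pair $\Sigma_\gamma^\Phi(\bfi)$ is a seed adapted to $\{\cdot,\cdot\}$ and $\mcH_\gamma$, with $\kappa_\ell=-\nu_j$ for $\ell$ of level $j$.
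\end{proposition}
\begin{proof}
Let the chambers $k$ and $k'$ contain slots $z\le z'$, and let $\beta>0$.
By Section~\ref{sec: seeds}, either $(w_z^\rr)^{-1}\beta>0$ or $(w_{z'}^\rr)^{-1}\beta<0$, and either $(w_z^\cc)^{-1}\beta<0$ or $(w_{z'}^\cc)^{-1}\beta>0$.
So the terms $F_\beta\otimes E_\beta$ contribute nothing to $\{\Delta_k,\Delta_{k'}\}$, and
\[
\{\log\Delta_k,\log\Delta_{k'}\}=\omega(k,k')-s_\rr(\lambda^\rr_k,\lambda^\rr_{k'})-s_\cc(\lambda^\cc_k,\lambda^\cc_{k'}),\qquad
\omega(k,k')=\tfrac12\Kil{\lambda_k^\cc}{\lambda_{k'}^\cc}-\tfrac12\Kil{\lambda_k^\rr}{\lambda_{k'}^\rr}.
\]
Thus the bracket is log-canonical in the $\Delta_k$, hence in the $\Phi_k$.
Extend $\omega$ to a skew form on $\bbC^\mcI$.

Fix $k=c_i(z_0)$ and put $m=\Kil{\alpha_j}{\varpi_i}=\delta_{ij}\nu_j$.
Then $\omega(A_j(z),k)=f_-(z)+f_+(z)$, where
\[
f_-(z)=\tfrac12\sgn(z-z_0)\big(\Kil{w_z^\rr\alpha_j}{\lambda_k^\rr}-m\big),\qquad
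f_+(z)=-\tfrac12\sgn(z-z_0)\big(\Kil{w_z^\cc\alpha_j}{\lambda_k^\cc}-m\big).
\]
Both large brackets vanish at $z=z_0$, so $\sgn(0)$ may be read as either $1$ or $-1$, and Lemma~\ref{lem: telescope}(b) applies.
At a letter $q$ of level $j$, the two pairings in $\Theta(q)$ cancel.
This leaves $\Theta(q)=m/2$ if $q>z_0$ and $\Theta(q)=-m/2$ if $q\le z_0$.
Also $\Theta(L+1)=m/2+\frac12\Kil{\alpha_{j^*}}{\lambda_k^\rr}$.

For inner $\ell$, Lemma~\ref{lem: columns} now gives $\{\log\hy_\ell,\log\Delta_k\}=\omega(b_\ell^\circ,k)=-\nu_j\delta_{k\ell}$.
For $\ell=t_a$ with $a$ a row root, this bracket is the sum of the three terms
\begin{align*}
\omega(b^\circ_\ell,k)&=-\nu_j\delta_{k\ell}-\tfrac12\Kil{\alpha_a}{\lambda_k^\rr},\\
\omega(d_a,k)&=\nu_je_a(k)-\tfrac12\Kil{\alpha_{\gamma a}}{\lambda_k^\rr},\\
-s_\rr(\alpha_{\gamma a}-\alpha_a,\lambda_k^\rr)&=\tfrac12\Kil{\alpha_a+\alpha_{\gamma a}}{\lambda_k^\rr}.
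\end{align*}
The third line is \eqref{eq: s}.
For the second, note that $\omega(d_a,k)=\pm\frac12\Kil{\alpha_{\gamma a}}{\lambda_k^\rr}$, with the sign $+$ if $z_0<p_a$ and $-$ otherwise; then use \eqref{eq: sign} and $\nu_{\gamma a}=\nu_j$.
The sum is $-\nu_j(\delta_{k\ell}-e_a(k))$.
In both cases we have found $-\nu_j$ times the exponent of $\Phi_\ell$ in $\Delta_k$, and this proves \eqref{eq: compatibility}.

It follows that $\tB_\gamma(\bfi)$ has full rank.
Its principal part is skew-symmetrizable, as $\kappa_\ell b_{\ell\ell'}=\{\log\hy_\ell,\log\hy_{\ell'}\}$.
The $\hy_\ell$ are $\mcH_\gamma$-invariant by Lemma~\ref{lem: columns}.
The weights of the $\Phi_k$ span $\mathrm{Lie}(\mcH_\gamma)^*$, because the $\Phi_k$ generate $\bbC(\mcG)$ and the action has finite kernel.
Since $|\mcI_\fr|=2r-|\Gamma_\rr|-|\Gamma_\cc|=\dim\mcH_\gamma$, (A2) follows by counting dimensions.
\end{proof}

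\section{The thawed variables}\label{sec: thawed}
The rings $R$ and $\bbC[\mcG]$ agree once the thawed variables are inverted, so it remains to understand the divisors of these variables.
A word is \newword{suited} to a row root $a$ if it ends with $-a^*$, and to a column root $a$ if it begins with $a^*$.
Every root has a suited word, since a reduced word for $w_0$ may begin or end with any letter.
Congruences modulo a prime of $R$ are understood in its local ring.

\begin{proposition}\label{prop: thawed}
\begin{enumerate}[(a)]
\item For every double reduced word, the $\Phi_k$ are pairwise non-associate primes of $R$.
\item If the word is suited to $a$, then $\hy_{t_a}\equiv-1$ modulo $\Phi_{t_a}$. Moreover the column $t_a$ of $\tB_\gamma(\bfi)$ is primitive and has a non-zero entry at an inner chamber.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{A family of curves.}
Let $a$ be a row root, $g=\gamma a$ and $t=t_a$.
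For $(N,B,\tau)\in\mcN_+\times\mcB_+\times\bbC^*$ put
\[
Z=N\exp(\tau F_a)\,\overline{s_aw_0}\,B,\qquad Y=\gamma_\rr(N)^{-1}Z,\qquad U=\exp(-E_g/\tau)\,Y.
\]
In the root subgroup $SL_2$ of $\alpha_a$ one checks that $\exp(\tau F_a)\in\exp(E_a/\tau)\,\overline{s_a}\mcH\exp(E_a/\tau)$.
As $(s_aw_0)^{-1}\alpha_a>0$, we get $Z\in N'\overline{w_0}\mcB_+$ with $N'=N\exp(E_a/\tau)$.
Since $U=\gamma_\rr(N')^{-1}Z$, Lemma~\ref{lem: N} shows that $H_\rr U=Z$, and that $U$ runs through the open Bruhat cell.
So the order of vanishing at $\tau=0$ defines a valuation $\ord_a$ on the field $\bbC(\mcG)$ of functions of $U$.

At $\tau=0$, each of $Z$ and $Y$ runs through the cell $\mcB_+s_aw_0\mcB_+$, again by Lemma~\ref{lem: N}.
With $n=\gamma_\rr(N)^{-1}N$ and a non-zero scalar $\chi$ depending only on $B$, we have
\begin{equation}\label{eq: Y}
Y\bv_{\varpi_{a^*}}=\chi\,n(\bv_{\alpha_a-\varpi_a}+\tau\bv_{-\varpi_a}).
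\end{equation}
In particular $\Delta_t(Y)=\chi\tau$.
The cell has codimension one, so it is dense in the zero set of the prime $\Delta_t$, and no other minor vanishes identically on it.

\emph{Orders of the variables.}
By \eqref{eq: string}, with $e=[\lambda(\alpha_g^\vee)]_+$,
\begin{equation}\label{eq: leading}
\Delta_{\lambda,\mu}(U)=\big(\exp(-F_g/\tau)\bv_\lambda,Y\bv_\mu\big)=(-\tau)^{-e}\big(\Delta_{\lambda-e\alpha_g,\mu}(Y)+O(\tau)\big),
\end{equation}
and there is no error term if $e=0$.
The row weight $-\varpi_a$ of $t$ vanishes on $\alpha_g^\vee$, as $g\ne a$.
So the minor on the right is $\Delta_t$ only when $e=0$ and the minor on the left is $\Delta_t$.
Therefore $\ord_a\Delta_k=\delta_{kt}-e_a(k)$, which is the exponent of $\Phi_t$ in $\Delta_k$.
This means that, for every word,
\begin{equation}\label{eq: orders}
\ord_a\Phi_k=\delta_{k,t_a}.
\end{equation}
For a column root $b$, the coordinates of $U^T\bv_{\varpi_{b^*}}=Y^T\exp(-F_g/\tau)\bv_{\varpi_{b^*}}$ have order at least $-\delta_{g,b^*}=\ord_a\Delta_{t_b}$.
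By \eqref{eq: vectors}, $H_\cc$ has no pole at $\tau=0$, and so neither has $X=ZH_\cc^T$.
Thus $\ord_a\ge0$ on $R$.
By symmetry, each column root also has a valuation which is non-negative on $R$ and satisfies \eqref{eq: orders}.

\emph{Proof of (a).}
A factor of $\Phi_t$ in $R$ is a unit of $R_\thw=\bbC[\mcG]_\thw$.
As the $\Delta_{t_b}$ are primes of $\bbC[\mcG]$, it is a constant times a Laurent monomial in the $\Phi_{t_b}$, where $b$ runs through all roots of $\gamma$.
By \eqref{eq: orders} its exponents are its orders $\ord_b$, so they are non-negative.
Hence $\Phi_t$ is irreducible, and thus prime.
If $k$ is not thawed, no $\Phi_{t_b}$ divides $\Phi_k$, again by \eqref{eq: orders}, and in $R_\thw$ the element $\Phi_k$ is associate to the prime $\Delta_k$.
So $\Phi_k$ is prime in $R$.
Distinct $\Phi_k$ are not proportional, hence not associate.

\emph{The valuation $\ord_a$ is the $\Phi_t$-adic one.}
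Let $\mfp=\{f\in R\mid\ord_af>0\}$.
It contains no $\Phi_{t_b}$ with $b\in\Gamma_\cc$.
By Proposition~\ref{prop: regular}, the coordinates of $H_\cc$, and hence of $Z=X(H_\cc^T)^{-1}$, lie in $R_\mfp$.
At $\tau=0$ the point $Z$ sweeps out a hypersurface, so the residue field of $\mfp$ has transcendence degree at least $\dim\mcG-1$.
As $\mfp$ contains the prime $\Phi_t$, it equals $\Phi_tR$.

\emph{Proof of (b).}
For a suited word, $b^\circ_t=\one_t-\one_{k_0}$, where $k_0=c_{a^*}(L-1)$ is an inner chamber with weights $(\alpha_a-\varpi_a,\varpi_{a^*})$.
Writing $d_a=\one_{k_-}-\one_{k_+}$, we have
\[
\hy_t=\frac{\Delta_{k_-}}{\Delta_{k_+}}\cdot\frac{\Delta_t}{\Delta_{k_0}}.
\]
The weights of $k_-$ and $k_+$ are of the form $(\lambda,\mu)$ and $(\lambda-\alpha_g,\mu)$, with $\lambda(\alpha_g^\vee)=1$.
By \eqref{eq: leading}, the first fraction is $-\tau^{-1}+O(1)$.
Both minors in the second have $e=0$, so it is $\tau+O(\tau^2)$ by \eqref{eq: Y}.
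Hence $\ord_a(1+\hy_t)>0$, which is the required congruence.

Evaluating row weights on $\alpha_g^\vee$ shows that $k_\pm\neq t$, and consequently $k_-\ne k_0$.
So $\Delta_t$ has exponent $1$ in $\hy_t$, and $\Delta_{k_0}$ has a negative exponent.
The passage from the $\Delta_k$ to the $\Phi_k$ is invertible over $\bbZ$ and changes only the thawed exponents.
This gives the last assertion.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: main}
The bracket of a Poisson algebra extends to its local ring $\mcO$ at a prime element $x$.
If $f\in\mcO$ is a unit and $\{\log f,\log x\}$ is constant, the derivation $\{\log f,\cdot\}$ preserves both $\mcO$ and $x\mcO$.
We use this remark repeatedly.

\subsection{Arbitrary words}
\begin{theorem}\label{thm: words}
Any sequence of mutations $\mu$ taking $\Sigma(\bfi)$ to $\Sigma(\bfi')$ takes $\Sigma_\gamma^\Phi(\bfi)$ to $\Sigma_\gamma^\Phi(\bfi')$.
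For every word and every root $a$ of $\gamma$, the column $t_a$ is primitive and $\hy_{t_a}\equiv-1$ modulo $\Phi_{t_a}$.
\end{theorem}
\begin{proof}
Apply $\mu$ to $\Sigma(\bfi)$ and to $\Sigma^\Phi_\gamma(\bfi)$; no thawed index is mutated.
At the start, corresponding variables differ by Laurent monomials in the thawed variables, and the $\hy_\ell$ agree for inner $\ell$ by Lemma~\ref{lem: columns}.
These two properties imply that the matrices agree outside the thawed rows and columns.
By \eqref{eq: mutation} they therefore persist along $\mu$.

We show next that \eqref{eq: orders} persists as well, and that the residue of $\hy_t$ modulo $\Phi_t$ does not change, where $t=t_a$.
Consider one mutation, at $k$, and note that $\ord_a\hy_k=b_{tk}$.
We claim that $\ord_a(1+\hy_k)=\min(0,b_{tk})$.
This is clear if $b_{tk}\neq0$.
If $b_{tk}=0$, the derivation $\{\log x_k,\cdot\}$ preserves the maximal ideal at $\Phi_t$ and sends $1+\hy_k$ to the unit $-\kappa_k\hy_k$, so $1+\hy_k$ is a unit.
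Now \eqref{eq: mutation} gives $\ord_ax_k'=0$.
The quotient $\hy'_t/\hy_t$ is $1$ if $b_{tk}=0$, a power of $1+\hy_k$ if $b_{tk}>0$, and a power of $1+\hy_k^{-1}$ if $b_{tk}<0$.
In each case its residue is $1$.

The variables of $\mu(\Sigma^\Phi_\gamma(\bfi))$ and of $\Sigma^\Phi_\gamma(\bfi')$ thus differ by Laurent monomials in the thawed variables.
Both families satisfy \eqref{eq: orders}, so they are equal.
The inner columns agree because their $\hy_\ell$ do.
The thawed columns agree by \eqref{eq: recover}, since both seeds are adapted with $\kappa_{t_a}=-\nu_a$.

The last statement holds for suited words by Proposition~\ref{prop: thawed}(b), and it is preserved by $\mu$.
By Theorem~\ref{thm: standard}(b) it holds for all words.
\end{proof}

By Theorems~\ref{thm: standard}(b) and~\ref{thm: words}, all BD word seeds belong to one cluster structure $\mcC_\gamma$.
Proposition~\ref{prop: adapted} and Section~\ref{sec: cluster} give (i), (iii) and (iv).

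\subsection{Regularity and completeness}
\begin{proposition}\label{prop: criterion}
Let $R$ be a factorial Poisson algebra with a rational action of a torus $\mathsf T$, and $(\bx,\tB)$ an adapted seed in its fraction field.
Assume that the $x_k$ are pairwise non-associate primes of $R$, and that $R\subseteq\bbC[\bx^{\pm1}]$.
Assume also that $b_\ell$ is primitive and $\hy_\ell\equiv-1$ modulo $x_\ell$ for all $\ell\in\mcI_\ex$.
Then $R=\oA$.
\end{proposition}
\begin{proof}
Let $\mcO_k$ be the local ring of $R$ at $x_k$.
By factoriality, $R=\bbC[\bx^{\pm1}]\cap\bigcap_k\mcO_k$.
Fix $k$, let $\mcL\subseteq\mcO_k$ be the Laurent ring in the other variables, and put $\mfa=\mcL\cap x_k\mcO_k$.
We determine when $f=\sum_uf_ux_k^u$, with $f_u\in\mcL$, lies in $\mcO_k$.

The proper ideal $\mfa$ is stable under $\mathrm{Lie}(\mathsf T)$ and under the derivations $\{\log x_m,\cdot\}$, $m\ne k$.
These operators are diagonal in the basis of monomials, so $\mfa$ is spanned by joint eigenvectors.
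By \eqref{eq: recover} and primitivity, the monomials killed by all of them are the powers of $\hy_k$ if $k$ is exchangeable, and only $1$ if $k$ is frozen.

If $k$ is frozen, the joint eigenvectors are multiples of monomials, so $\mfa=0$.
Then $f\in\mcO_k$ exactly when $f_u=0$ for all $u<0$.

If $k$ is exchangeable, a joint eigenvector is a monomial times a polynomial in $\hy_k$, so $\mfa=(1+\hy_k)\mcL$.
Moreover $1+\hy_k\notin x_k^2\mcO_k$, since otherwise $\{1+\hy_k,x_k\}=\kappa_k\hy_kx_k$ would lie in $x_k^2\mcO_k$.
So the $x_k$-adic valuation of $R$ restricts on $\mcL$ to the $(1+\hy_k)$-adic one.
The derivation $\{\log\hy_k,\cdot\}$ preserves $\mcO_k$ and multiplies $f_ux_k^u$ by $\kappa_ku$.
Hence $f\in\mcO_k$ if and only if every term $f_ux_k^u$ lies in $\mcO_k$, that is, $f_u(1+\hy_k)^u\in\mcL$ for all $u$.
By \eqref{eq: mutation}, this says that $f$ is a Laurent polynomial in $\mu_k(\bx)$.

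Taken over all $k$, these conditions describe $\oA$, by Section~\ref{sec: cluster}.
\end{proof}

\begin{proof}[Proof of (ii)]
We apply Proposition~\ref{prop: criterion} to $\Sigma^\Phi_\gamma(\bfi)$, which is adapted by Proposition~\ref{prop: adapted}.
Its variables are non-associate primes by Proposition~\ref{prop: thawed}(a).
The ring $R\subseteq\bbC[\mcG]_\thw$ consists of Laurent polynomials in them, by Theorem~\ref{thm: standard}(a).
The thawed columns are covered by Theorem~\ref{thm: words}.

Let $\ell$ be inner.
Its column is primitive, because $b_\ell^\circ$ has an entry $\pm1$.
By Theorem~\ref{thm: standard}(a), the variable replacing $\Delta_\ell$ in $\mu_\ell(\Sigma(\bfi))$ has no pole along $\Delta_\ell=0$, so $1+\hy_\ell$ vanishes there.
Since $R_\thw=\bbC[\mcG]_\thw$, the local ring of $\bbC[\mcG]$ at $\Delta_\ell$ is that of $R$ at $\Phi_\ell$.
So $\hy_\ell\equiv-1$ modulo $\Phi_\ell$.
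Thus $R=\oA$, and in particular $R$ contains all cluster variables.
\end{proof}

\section{Compatible Poisson brackets}\label{sec: brackets}
Only (v) is left.

\begin{lemma}\label{lem: connected}
The graph of $\Sigma^\Phi_\gamma(\bfi)$ is connected.
\end{lemma}
\begin{proof}
Take a reduced word $(j_1,j_2,\dots)$ for $w_0$, and first let $\bfi=(-j_1,j_1,-j_2,j_2,\dots)$.
The inner chambers of each level form a non-empty path in the graph.
Let $i,j$ be adjacent in the Dynkin diagram.
Since $s_is_js_i\le w_0$ in the Bruhat order, the reduced word has a subword $(i,j,i)$, possibly after exchanging $i$ and $j$.
Let $z$ be the slot between the two letters $-j,j$ arising from its middle term.
Then $c_i(z)$ and $c_j(z)$ are inner, and they are joined by \eqref{eq: entries}.
So all inner chambers lie in one component.

Components are preserved by the mutations of Theorem~\ref{thm: words}, so this is true for every word.
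A word suited to $a$ shows that $t_a$ lies in the same component, by Proposition~\ref{prop: thawed}(b).
\end{proof}

\begin{proof}[Proof of (v)]
Every $q\{\cdot,\cdot\}+\Pi_\Xi$ is log-canonical in all clusters, by (iii) and (iv).
In particular it satisfies the Jacobi identity, so it is a compatible Poisson bracket.

Conversely, let $\{\cdot,\cdot\}'$ be compatible, and work in the seed $(\bx,\tB)=\Sigma^\Phi_\gamma(\bfi)$.
For $k\ne\ell$, by \eqref{eq: mutation}, the constant $\{\log x_\ell',\log x_k\}'$ differs by a constant from
\[
\frac{\hy_\ell}{1+\hy_\ell}\,\{\log\hy_\ell,\log x_k\}'.
\]
As $\hy_\ell$ is not constant, $\{\cdot,\cdot\}'$ satisfies \eqref{eq: compatibility} with some constants $\kappa'_\ell$, possibly zero.
Skew-symmetry of the brackets of $\log\hy_\ell$ and $\log\hy_m$ gives $\kappa'_\ell b_{\ell m}=-\kappa'_mb_{m\ell}$, and the same for $\kappa$.
By Lemma~\ref{lem: connected}, the ratio $q=\kappa'_\ell/\kappa_\ell$ does not depend on $\ell$.
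The coefficients of $\{\cdot,\cdot\}'-q\{\cdot,\cdot\}$ thus define a skew form on $\bbC^\mcI$ whose kernel contains all $b_\ell$.
By (A2) it descends to a skew form on $\mathrm{Lie}(\mcH_\gamma)^*$, that is, to an element $\Xi\in\bigwedge^2\mathrm{Lie}(\mcH_\gamma)$.
Then $\{\cdot,\cdot\}'=q\{\cdot,\cdot\}+\Pi_\Xi$, and Theorem~\ref{thm: main} is proved.
\end{proof}

\end{document}
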